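# Quantized circular dichroism from two kicks of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**A circular drive depletes a Chern band at a rate that depends on its handedness, and the frequency integral of the difference is fixed by the Chern number [1,2]. This law holds to lowest order in the probe and for infinitely long pulses. Here we derive a dichroic law that is exact at every probe strength, for lattice Chern insulators with any number of bands. The probe is a quarter turn of a circular drive, made of two phase kicks. For Floquet bands with transitions below half the Floquet frequency, the law has no micromotion correction. Its finite-time error falls exponentially, and we prove that no linear read-out of the depletion caused by circular drives, however strong or shaped, has a smaller worst-case error. The quantization survives disorder, traps and edge states. A variant that uses only uniform forces extends, with a controlled error, to fractional Chern insulators.**

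The Chern number $C$ of a filled band can be read from absorption. Building on dichroic sum rules [3], Tran *et al.* [1] showed that the depletion rates per unit area under the drives $2E(x\cos\omega t\pm y\sin\omega t)$ obey ($\hbar=1$)

$$\frac12\int_0^\infty[\Gamma_+(\omega)-\Gamma_-(\omega)]\,d\omega=E^2C.\tag{1}$$

Asteria *et al.* [2] tested this in a shaken honeycomb lattice. They found $0.9(1)$ where $C=1$ and $0.2(1)$ where $C=0$. Four effects separate such a measurement from Eq. (1). A usable signal needs amplitudes beyond linear response, so the rates must be extrapolated with a model. Micromotion gives errors estimated at 10%. The finite pulse broadens the spectra. Finally, edge states cancel the complete integral in any finite sample [1].

Later work extended Eq. (1) to Landau levels [4], fractional Chern insulators [5], edge modes [6] and local markers [7]. Short pulses were studied numerically [8], and sum rules that include micromotion were derived for the Floquet optical conductivity [9]. All of these quantization laws and sum rules are of lowest order in the probe. Exactness to all orders is known for the Hall current in the adiabatic regime [10], where interband excitation is suppressed. We treat the opposite regime of strong excitation, and address the four effects with one protocol.

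We consider non-interacting fermions with $n_o$ orbitals in each cell $x=(x_1,x_2)\in\mathbb Z^2$. The Hamiltonian has period $T=2\pi/\omega_{\rm Fl}$, and $U$ is its exact one-period propagator. The projector $P$ on the filled states commutes with $U$, and $Q=1-P$. The hopping and the matrix elements of $P$ decay exponentially at a rate $\mu$, as they do for gapped bands with short-range hopping. The Supplemental Material specifies the norms and contains all proofs.

Let $\Lambda_i$ project on the half-plane $x_i\ge0$. A short pulse of a step potential imprints a phase on this half-plane. Four such kicks, with indices modulo 4, make one full turn:

$$K_0=e^{-i\alpha\Lambda_1},\qquad K_1=e^{-i\beta\Lambda_2},\qquad K_2=K_0^\dagger,\qquad K_3=K_1^\dagger .\tag{2}$$

A quarter turn of chirality $\pm$ consists of the kick $K_j$, a delay of $n$ periods, and the kick $K_{j\pm1}$. Let $N_\pm(n)$ be the mean number of atoms transferred out of the filled bands, averaged over $j$. Both numbers grow with the length of the steps. Their difference $D(n)=N_+(n)-N_-(n)$ has a finite limit in a large sample.

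In a translation-invariant system, let $\Pi_a(k)$ and $\Pi_b(k)$ be the filled and empty eigenprojectors of $U(k)$, with quasienergies $\epsilon_a$ and $\epsilon_b$. Each transition has a phase $\theta_{ab}=(\epsilon_b-\epsilon_a)T$ modulo $2\pi$. It contributes $\Omega_{ab}=2\,{\rm Im\,tr}(\Pi_b\,\partial_1P\,\Pi_a\,\partial_2P)$ to the Berry curvature, so that $C=\int\frac{d^2k}{2\pi}\sum_{ab}\Omega_{ab}$.

**Result 1.** *For all $\alpha$, $\beta$, $n$ and $\omega_{\rm Fl}$,*

$$D(n)=\frac{\sin\alpha\sin\beta}{\pi}\int\frac{d^2k}{2\pi}\sum_{ab}\Omega_{ab}(k)\sin n\theta_{ab}(k).\tag{3}$$

*Consequently,*

$$\sum_{n=1,3,5,\dots}\frac{D(n)}{n}=\frac C4\sin\alpha\sin\beta,\qquad\int_0^\infty D(t)\,\frac{dt}{t}=\frac C2\sin\alpha\sin\beta .\tag{4}$$

*The first law holds if all $\theta_{ab}\in(0,\pi)$. The second holds for a static band insulator, with a continuous delay $t$.*

The whole nonlinearity is the universal factor $\sin\alpha\sin\beta$. No separation of time scales is used: the transition frequencies need only lie between $0$ and $\omega_{\rm Fl}/2$. Uniform incoherent occupations $\eta_1$ and $\eta_2$ of the two groups of bands multiply the signal by exactly $\eta_1-\eta_2$.

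Several ingredients have precedents. The exact sine dependence for a two-valued generator underlies many-body Ramsey spectroscopy [11] and parameter-shift rules [12], which were recently applied to response functions [13]. Pulses on crossed half-planes were proposed for measuring the Euler characteristic of a Fermi sea [14]. The half-plane formula for $C$ is from Ref. [15], and time-domain quantum geometry was developed in linear response in Ref. [16].

A single crossing gives a signal of the order of one atom. To obtain an extensive signal, replace the step $\alpha\Lambda_1$ by the staircase $\alpha\lfloor x_1/\ell\rfloor$, and likewise for the second direction. Alternatively, replace it by the uniform kick $qx_1$, which lattice shaking can produce. The strength $q$ is drawn at random, independently for each kick, from the diffraction orders of the staircase:

$$q_j=\frac{\alpha+2\pi j}{\ell},\qquad p_j=\frac{4\sin^2(\alpha/2)}{(\alpha+2\pi j)^2},\qquad j\in\mathbb Z .\tag{5}$$

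From here on we take $0<\alpha,\beta<\pi$.

**Result 2.** *In a translation-invariant system, both versions give the same differential depletion per cell $D_\ell(n)$. With a constant $c$ independent of $n$, $\ell$, $\alpha$ and $\beta$,*

$$|\ell^2D_\ell(n)-D(n)|\le c\,\ell e^{-\mu\ell}\sin\alpha\sin\beta .\tag{6}$$

We next limit the delay to $n$ periods. For weights $w_m$, Eq. (3) gives

$$\hat C\equiv\frac{\pi}{\sin\alpha\sin\beta}\sum_{m=1}^nw_mD(m)=\int\frac{d^2k}{2\pi}\sum_{ab}\Omega_{ab}f(\theta_{ab}),\qquad f(\theta)=\sum_{m=1}^nw_m\sin m\theta .\tag{7}$$

Suppose that the transition phases are known to lie in a closed set $\Theta$. We measure errors in units of the total absolute curvature $\mathcal V=\int\frac{d^2k}{2\pi}\sum_{ab}|\Omega_{ab}|$, which equals $|C|$ when all $\Omega_{ab}$ have the same sign.

To compare Eq. (7) with other methods, we call a *probe* any potential $V(x,t)$ that lasts at most $n$ periods and is of one of two kinds. Either it is a uniform force, or it has a spatially periodic gradient and the outcomes for $V$ and $-V$ are averaged. Its strength and time dependence are arbitrary, and it may contain finitely many kicks. An *estimator* is a linear combination of the resulting depletions per cell, with system-independent coefficients, or a limit of such combinations. This class includes Eq. (1) with finite pulses and all shaped or chirped circular drives. By Result 2 it also includes Eq. (7).

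**Result 3.** *The smallest $\varepsilon$ for which some estimator satisfies $|\hat C-C|\le\varepsilon\mathcal V$ on all translation-invariant Floquet systems with transition phases in $\Theta$ is*

$$E_n(\Theta)=\min_{w}\,\max_{\theta\in\Theta}\Big|1-\sum_{m=1}^nw_m\sin m\theta\Big| .\tag{8}$$

*The two-kick estimator attains it at every kick strength. For $\Theta=[\delta,\pi-\delta]$ with $0<\delta<\pi/2$, put $\lambda=\sin\delta$ and $r=(1-\lambda)/(1+\lambda)$. Then*

$$E_{2M-1}\le2r^M,\qquad E_{2M-1}\sim\frac{1+\lambda}{\sqrt{\pi\lambda M}}\,r^M\quad(M\to\infty).\tag{9}$$

*The bound $2r^M$ is met by explicit weights on $M$ delays, with $\sum_mw_m^2\le8$.*

The asymptotic form uses a theorem of Eremenko and Yuditskii [17]. Lower bounds for Chern-number estimation in a different setting, that of quantum algorithms with a Hamiltonian oracle, appear in Ref. [18].

As an illustration, take the Floquet frequency $2\pi\times6.57$ kHz and the 5 ms probe time of Ref. [2], and assume transitions between 0.2 and 3 kHz. Then $M=16$ delays fit, and Eq. (9) bounds the error by $0.0043\,\mathcal V$. An ideal frequency integral with weak rectangular pulses of the same length misses about 10% of the weight of a 0.2 kHz transition. That loss falls only as the inverse of the duration.

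Result 3 also shows when depletion can reveal $C$ at all. If $\Theta$ and $-\Theta$ are disjoint modulo $2\pi$, then $E_n\to0$. Otherwise $E_n=1$ for all $n$, and in the worst case no estimator does better than reporting zero. The threshold $\omega_{\rm Fl}/2$ in Eq. (4) is therefore sharp.

We now drop translation invariance and include boundaries. Let $(U,P)$ be an infinite, possibly disordered, reference system with Chern number $C$. Let $\Theta$ contain all phase differences between its empty and filled spectra. A finite sample has the same Hamiltonian in the box $B_R=\{|x_1|,|x_2|\le R\}$, whose projector is $\chi$. Outside the box it may have any walls or trapping potential. Its initial one-body density matrix is $\rho$. Its excitations are counted by a one-body observable $0\le O\le1$ with exponentially decaying matrix elements, such as the restriction of $Q$ to the sample.

**Result 4.** *Suppose $\|\chi(\rho-P)\chi\|\le\kappa$, $\|\chi(O-Q)\chi\|\le\kappa$ and $R\ge\max(1,2/\mu)$. Let $\varepsilon=\max_\Theta|1-f|$. At every kick strength, the estimator $\hat C$ measured on the sample obeys*

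$$|\hat C-C|\le c\Big[R\varepsilon+\Big(1+\sum_m|w_m|\Big)R^2\big(\kappa+e^{2vn-\mu R}\big)\Big].\tag{10}$$

*Here $v$ bounds the hopping per period in both systems, and $c$ depends only on $n_o$ and the decay bounds of $P$ and $O$.*

With the weights of Result 3 and $R$ a sufficiently large multiple of $n$, all terms except the preparation and detection error $\kappa$ are exponentially small in $n$. Nothing is assumed about the state outside the box. The edge cancellation is absent because the two steps meet only in the bulk, and the measurement ends before the boundary can influence the crossing.

Finally, we allow interactions. Take a static, translation-invariant, number-conserving Hamiltonian of finite range, for fermions or hard-core bosons. Assume a translation-invariant ground state of the infinite system, with a gap $\Delta$ and exponentially decaying correlations. Let $C_{\rm MB}$ be its Kubo Hall conductivity in units of $e^2/h$, with the sign convention of Eq. (1). It may be fractional [5]. Apply the random uniform kicks with $\alpha=\beta=\pi/2$ and delay $s$. Let $W_\ell(s)$ be the difference between the energies absorbed per cell for the two chiralities.

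**Result 5.** *For $t\ge e/\Delta$ and large enough $\ell$, there is an explicit window $0\le w(s)\le1$, depending only on $t$ and $\Delta$, such that*

$$\Big|\pi\ell^2\int_0^tw(s)W_\ell(s)\,ds-C_{\rm MB}\Big|\le c\Big(e^{-\Delta t/e}+t\,e^{v't-c'\ell^{1/3}}\Big).\tag{11}$$

*The positive constants $c$, $c'$, $v'$ are independent of $t$ and $\ell$, and $e$ is here Euler's number.*

This version is not exact, but its nonlinear error is smaller than every power of the typical kick $1/\ell$. An accuracy $\varepsilon$ needs only $t=O(\log\varepsilon^{-1})$ and $\ell=O(\log^3\varepsilon^{-1})$.

These results are analytical and have not been tested in an experiment. They show that quantized dichroism requires neither a weak probe nor a fast Floquet drive. Steps and staircases suit quantum gas microscopes, while the uniform version needs only lattice shaking and band mapping.

**References**

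1. D. T. Tran, A. Dauphin, A. G. Grushin, P. Zoller and N. Goldman, Sci. Adv. **3**, e1701207 (2017).
2. L. Asteria *et al.*, Nat. Phys. **15**, 449 (2019); arXiv:1805.11077.
3. I. Souza and D. Vanderbilt, Phys. Rev. B **77**, 054438 (2008).
4. D. T. Tran, N. R. Cooper and N. Goldman, arXiv:1803.01010.
5. C. Repellin and N. Goldman, Phys. Rev. Lett. **122**, 166801 (2019).
6. F. N. Ünal, A. Nardin and N. Goldman, arXiv:2407.04639.
7. B. Bermond *et al.*, arXiv:2504.17374 and arXiv:2511.21599.
8. M. Schüler and P. Werner, arXiv:1706.10170.
9. S. S. Dabiri and R. Asgari, arXiv:2608.01096.
10. S. Bachmann, W. De Roeck, M. Fraas and M. Lange, arXiv:2006.13301; G. Marcelli and D. Monaco, arXiv:2112.03071.
11. M. Knap *et al.*, Phys. Rev. Lett. **111**, 147205 (2013).
12. K. Mitarai *et al.*, Phys. Rev. A **98**, 032309 (2018); D. Wierichs *et al.*, Quantum **6**, 677 (2022); D. O. Theis, Quantum **7**, 1052 (2023).
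13. L. Xiong, X. Wang, X. Cai and X. Yuan, arXiv:2604.16164.
14. C. L. Kane, Phys. Rev. Lett. **128**, 076801 (2022); F. Yang and H. Zhai, arXiv:2206.09845.
15. J. E. Avron, R. Seiler and B. Simon, Commun. Math. Phys. **159**, 399 (1994); A. Elgart, G. M. Graf and J. H. Schenker, *ibid.* **259**, 185 (2005).
16. N. Verma and R. Queiroz, arXiv:2403.07052.
17. A. Eremenko and P. Yuditskii, J. Anal. Math. **101**, 313 (2007); arXiv:math/0604324.
18. S. Imamura, S. Ae, K. Sakamoto, R. Hayakawa and C. Kiumi, arXiv:2609.35978.
19. R. P. Boas, *Entire Functions* (Academic Press, 1954), Ch. 11.
20. B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).

# SUPPLEMENTAL MATERIAL

## Dependence on the kick strength

Consider a finite sample with one-body density matrix $\rho$. After kicks $K$ and $K'$ separated by $n$ periods, the mean of $O$ is

$$N={\rm Tr}\big(U^n\,K\rho K^\dagger\,U^{-n}\,K'^\dagger OK'\big).$$

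Write $N_{ij}^{ss'}$ for its value when the first kick has direction $i$ and sign $s$, and the second has direction $j$ and sign $s'$. The sequences of positive chirality give $N_{12}^{++}$, $N_{21}^{+-}$, $N_{12}^{--}$ and $N_{21}^{-+}$. The other four have negative chirality. Hence

$$D=\frac14\sum_{s,s'=\pm}ss'\big(N_{12}^{ss'}-N_{21}^{ss'}\big).\tag{S1}$$

Only the part of $N$ that is odd in each kick survives.

The matrix elements of $K_0\rho K_0^\dagger$ are $e^{-i\alpha[\Lambda_1(x)-\Lambda_1(y)]}\rho_{xy}$, and the bracket takes only the values $0,\pm1$. The part odd in $\alpha$ is therefore exactly $-i\sin\alpha\,[\Lambda_1,\rho]$. Likewise the odd part of $K_1^\dagger OK_1$ is $i\sin\beta\,[\Lambda_2,O]$. Thus

$$D(n)=\sin\alpha\sin\beta\,[G_{12}(n)-G_{21}(n)],\qquad G_{ij}(n)={\rm Tr}\big(U^n[\Lambda_i,\rho]U^{-n}[\Lambda_j,O]\big).\tag{S2}$$

For $\rho=\eta_1P+\eta_2Q$ we have $[\Lambda_i,\rho]=(\eta_1-\eta_2)[\Lambda_i,P]$, which gives the stated dependence on the occupations.

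## Locality of the signal

With $|d|=\max(|d_1|,|d_2|)$, define the submultiplicative norm

$$\|A\|_\mu=\sum_{d\in\mathbb Z^2}e^{\mu|d|}\sup_x\|A_{x+d,x}\| .$$

Our decay assumptions are that $\|P\|_\mu$ and $\|O\|_\mu$ are finite, and that the intercell part $h(t)$ of the Hamiltonian obeys $\int_0^T\|h(t)\|_\mu dt\le v$. Delta functions in time are allowed, so kicked Floquet systems are included.

We expand $U^{\pm n}$ in a Dyson series in $h$, in the interaction picture of the intracell terms. That picture leaves $\|h\|_\mu$ unchanged. The products of norms in the series therefore sum to at most $e^{vn}$, whatever the trap.

**Lemma.** *Let $i\ne j$ and $\|\rho\|\le1$. Write*

$${\rm Tr}\big(A_1\cdots A_p\,[\Lambda_i,\rho]\,A_{p+1}\cdots A_q\,[\Lambda_j,O]\big)$$

*as a sum over closed loops of cells, with one step per factor. If $\|O\|_\mu$ and all $\|A_l\|_\mu$ are finite, the sum converges absolutely. For $R\ge2/\mu$, the loops not contained in $B_R$ contribute at most*

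$$n_oR^2e^{-\mu R}\,\|O\|_\mu\prod_l\|A_l\|_\mu .\tag{S3}$$

*Proof.* Fix the displacements of all steps except the $\rho$ step, and let $L$ be the sum of their lengths. Closure fixes the remaining step, and the loop has diameter at most $L$.

A translate of this loop contributes only if the $\rho$ step crosses the boundary of $\Lambda_i$ and the $O$ step crosses that of $\Lambda_j$. There are at most $L^2$ such translates, and all lie in $B_L$. Each contributes at most $n_o$ times the product of the norms of its matrix blocks.

A contributing loop that leaves $B_R$ has $L>R$, and then $L^2\le R^2e^{-\mu R}e^{\mu L}$. Summing over the displacements gives Eq. (S3). Only finitely many loops lie in $B_R$. ∎

Apply the lemma to each term of the Dyson series, for samples obtained by restricting the Hamiltonian, $P$ and $Q$ to growing boxes. It shows that $G_{ij}(n)$ converges to the loop sum of the infinite system with $\rho=P$ and $O=Q$. This defines $D(n)$ in the infinite system. Absolute convergence also justifies cyclic permutations in the traces below.

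## Derivation of the quantization law

Define

$$z(n)={\rm Tr}\big(U^nQ[\Lambda_1,P]PU^{-n}[\Lambda_2,Q]\big).$$

The commutator $[\Lambda_1,P]$ has only the blocks $Q[\Lambda_1,P]P$ and $P[\Lambda_1,P]Q$. Both commutators in $z$ are anti-Hermitian, so these blocks contribute $z(n)$ and $z(n)^*$ to $G_{12}(n)$. Cyclicity and $[\Lambda_i,Q]=-[\Lambda_i,P]$ give $G_{21}(n)=G_{12}(-n)$. Therefore

$$D(n)=2\sin\alpha\sin\beta\;{\rm Re}\,[z(n)-z(-n)].\tag{S4}$$

This identity does not require translation invariance.

Now assume translation invariance, and sum each loop over its translates $u\in\mathbb Z^2$. The first commutator depends only on $u_1$ and the second only on $u_2$. Moreover,

$$\sum_{u_i}[\Lambda_i(x+u)-\Lambda_i(y+u)]=x_i-y_i .$$

The trace thus becomes a trace per cell, with $\Lambda_i$ replaced by the position operator $X_i$. The Bloch matrix of $[X_i,P]$ is $i\partial_iP(k)$, so

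$$z(n)=\int\frac{d^2k}{(2\pi)^2}\sum_{ab}e^{-in\theta_{ab}}\,{\rm tr}(\Pi_b\,\partial_1P\,\Pi_a\,\partial_2P).$$

Inserting this into Eq. (S4) gives Eq. (3). For a static system the same calculation applies with $n\theta_{ab}$ replaced by $\omega_{ab}t$, where $\omega_{ab}>0$ is the transition energy.

For $0<\theta<\pi$ and $\omega>0$,

$$\sum_{n=1,3,5,\dots}\frac{\sin n\theta}{n}=\frac\pi4,\qquad\int_0^\infty\frac{\sin\omega t}{t}\,dt=\frac\pi2 .$$

The partial sums and partial integrals are uniformly bounded, and $\sum_{ab}|\Omega_{ab}|$ is bounded by the Cauchy–Schwarz inequality. Dominated convergence gives Eq. (4). This proves Result 1.

## Staircases and uniform forces

Let $\varphi(u)=\alpha\lfloor u/\ell\rfloor$, with $\ell$ a positive integer. The odd part of the kicked projector has matrix elements $-i\sin[\varphi(x_1)-\varphi(y_1)]P_{xy}$. In the trace per cell, each loop is averaged over its translates, independently in the two directions. This replaces the sine by $\sigma_\alpha(x_1-y_1)$, where

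$$\sigma_\alpha(d)=\frac1\ell\int_0^\ell\sin[\varphi(u+d)-\varphi(u)]\,du .$$

The integer $\lfloor(u+d)/\ell\rfloor-\lfloor u/\ell\rfloor$ is zero or has the sign of $d$, and its mean is $d/\ell$. Its modulus is at most 1 when $|d|\le\ell$. Since $|\sin m\alpha|\le|m|\sin\alpha$ for integer $m$,

$$\ell\sigma_\alpha(d)=d\sin\alpha\quad(|d|\le\ell),\qquad|\ell\sigma_\alpha(d)|\le|d|\sin\alpha\quad(\text{all }d).\tag{S5}$$

Thus $\ell^2D_\ell$ is given by the same traces per cell as $D$, except that the matrix elements of $[X_i,P]$ are altered at distances beyond $\ell$, without growing in modulus. The alteration has Hilbert–Schmidt norm per cell at most

$$2\Big(\sum_{|d|>\ell}|d|^2\,{\rm tr}\,P_{d,0}^\dagger P_{d,0}\Big)^{1/2}\le c\,\ell e^{-\mu\ell}.$$

Conjugation by $U^n$ preserves this norm. The Cauchy–Schwarz inequality then gives Eq. (6), uniformly in $n$.

For the uniform version, expand $e^{i\varphi(u)}=\sum_jc_je^{iq_ju}$. The coefficients are $c_j=\ell^{-1}\int_0^\ell e^{-iq_ju}du$, so $|c_j|^2=p_j$. Parseval's identity gives $\sum_jp_j=1$ and

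$$\sum_jp_j\sin q_jd=\sigma_\alpha(d).\tag{S6}$$

The left side is exactly the factor that a random uniform kick puts on the loop. The two versions therefore have the same $D_\ell$, which proves Result 2. For $\alpha=\pi/2$, Eqs. (S5) and (S6) are the classical Riesz–Boas differentiation formula [19], also used in shift rules [12].

## Explicit weights for a finite duration

Let $T_M$ be the Chebyshev polynomial, and put

$$\mathcal T(y)=T_M\Big(\frac{1+\lambda^2-2y}{1-\lambda^2}\Big).$$

Then $|\mathcal T|\le1$ on $[\lambda^2,1]$. For $y\le\lambda^2$, $\mathcal T$ is positive and decreasing, with $\mathcal T(0)=(r^M+r^{-M})/2$. Define

$$p(x)=\frac2\pi\int_0^\infty\frac{x\,ds}{x^2+s^2}\Big[1-\frac{\mathcal T(x^2)}{\mathcal T(-s^2)}\Big].\tag{S7}$$

The bracket is divisible by $x^2+s^2$, so $p$ is an odd polynomial of degree at most $2M-1$. Hence $f(\theta)=p(\sin\theta)$ contains only the harmonics $m=1,3,\dots,2M-1$. Its Fourier coefficients are the weights $w_m$.

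For $x>0$, the factor $2x\,ds/[\pi(x^2+s^2)]$ is a probability measure. It follows that

$$|1-p(x)|\le1/\mathcal T(0)\le2r^M\qquad(\lambda\le x\le1),$$

and that $0\le p\le1$ on $[0,\lambda]$. In particular $|f|\le2$, and Parseval's identity gives $\sum_mw_m^2\le8$.

For the asymptotics, replace any admissible $f$ by $[f(\theta)+f(\pi-\theta)]/2$. This removes the even harmonics and does not increase the error on $[\delta,\pi-\delta]$. Hence $E_{2M-1}=L_{M-1}(\lambda)$, where $L_m(\lambda)$ is the least uniform deviation from ${\rm sgn}\,x$ on $\lambda\le|x|\le1$ among polynomials of degree at most $2m+1$. Theorem 1 of Ref. [17] states that

$$\lim_{m\to\infty}\sqrt m\,\Big(\frac{1+\lambda}{1-\lambda}\Big)^mL_m(\lambda)=\frac{1-\lambda}{\sqrt{\pi\lambda}} .$$

This gives the second part of Eq. (9).

For comparison, consider a weak rectangular circular pulse of length $t$, averaged over its initial phase, and neglect micromotion. Its line shape is $\Phi(u)=(1-\cos ut)/(\pi tu^2)$. In Eq. (1), a transition at $\omega_0$ then has weight

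$$\int_0^\infty[\Phi(\omega-\omega_0)-\Phi(\omega+\omega_0)]\,d\omega=1-\frac{2}{\pi\omega_0t}+O\big((\omega_0t)^{-2}\big).$$

At $\omega_0t=2\pi$ the exact value is $(2/\pi)\,{\rm Si}(2\pi)\approx0.90$.

## Optimality among depletion measurements

Equation (7) with the minimizing weights gives $|\hat C-C|\le E_n\mathcal V$. For the converse, we construct two families of systems on which no estimator does better.

*Test systems.* Let $\wp$ be the Weierstrass function with periods $2\pi$ and $2\pi i$. Let $P_0(k)$ project on the vector $(1,\wp(k_1-ik_2))$, and put $Q_0=1-P_0$. This projector is real-analytic, including at the pole, so its matrix elements decay exponentially. Its curvature is

$$\Omega=\frac{2|\wp'|^2}{(1+|\wp|^2)^2}\ge0 .$$

Since $\wp$ covers the sphere twice, $C=\mathcal V=2$. Since $\wp$ is even, $P_0$ is invariant under $x\to-x$. The complex conjugate projector $\bar P_0$ has $C=-2$ and $\mathcal V=2$.

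Let $\mathcal S_\theta$ be the system with filled band $P_0$ and Hamiltonian

$$H(t)=\theta\,Q_0\sum_j\delta(t-t_*-jT).$$

Let $\bar{\mathcal S}_\theta$ be the same system with $\bar P_0$ and $\bar Q_0$. Both have the single transition phase $\theta$. We choose $t_*$ so that the times $t_*+jT$ avoid the countably many kick times and endpoints of the probes that define the estimator.

*Degree of the signal.* During a probe, the propagator of $\mathcal S_\theta$ contains at most $n$ factors $P_0+e^{-i\theta}Q_0$, and its other factors do not depend on $\theta$. It is thus a polynomial of degree at most $n$ in $e^{-i\theta}$. The depletion is linear in the propagator and in its adjoint, so it is a real trigonometric polynomial of degree at most $n$, whatever the probe strength. The same holds for the value $F(\theta)$ of any finite linear combination of depletions.

*Symmetry.* Complex conjugation maps the propagator of $\mathcal S_{-\theta}$ under $V$ to that of $\bar{\mathcal S}_\theta$ under $-V$, and preserves the depletion. The sign of $V$ is immaterial. For a uniform force this follows from inversion symmetry, and the other probes are averaged over both signs. The same linear combination therefore has the value $F(-\theta)$ on $\bar{\mathcal S}_\theta$.

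*Conclusion.* It follows that

$$f(\theta)=\tfrac14\big[\hat C(\mathcal S_\theta)-\hat C(\bar{\mathcal S}_\theta)\big]$$

coincides on $\Theta$ with a sine polynomial of degree at most $n$. This remains true for limits, because a finite-dimensional space of functions is closed under pointwise convergence.

If the estimator has error at most $\varepsilon\mathcal V$, then for all $\theta\in\Theta$,

$$|\hat C(\mathcal S_\theta)-2|\le2\varepsilon,\qquad|\hat C(\bar{\mathcal S}_\theta)+2|\le2\varepsilon .$$

Hence $|1-f|\le\varepsilon$ on $\Theta$, and $\varepsilon\ge E_n(\Theta)$. This proves Result 3.

If both $\theta$ and $-\theta$ lie in $\Theta$, the oddness of $f$ forces an error of at least 1, which $f=0$ attains. If $\Theta$ and $-\Theta$ are disjoint, some continuous odd periodic function equals 1 on $\Theta$. Fejér's theorem then gives $E_n\to0$.

## Disorder, traps and edge states

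The Chern number of the reference system is

$$C=-2\pi i\,{\rm Tr}\,P\big[[\Lambda_1,P],[\Lambda_2,P]\big]=4\pi\,{\rm Im}\,z(0).\tag{S8}$$

It is an integer for every exponentially decaying projector [15]. The second equality follows from $z(0)=-{\rm Tr}(P[\Lambda_2,P][\Lambda_1,P])$. Put $\zeta=R^2e^{2vn-\mu R}$ and let $|m|\le n$.

*From the sample to the reference system.* Start from $G_{ij}(m)$ of the sample and make three replacements.

1. Replace its propagator by $U$, and replace $\rho$ and $O$ by $\chi\rho\chi$ and $\chi O\chi$. Loops inside $B_R$ are unchanged in the Dyson expansion, so the lemma bounds the change by $c\zeta$.
2. Replace $\chi\rho\chi$ and $\chi O\chi$ by $\chi P\chi$ and $\chi Q\chi$. We have $\|[\Lambda_i,A]\|\le\|A\|$, and $\chi$ has rank $n_o(2R+1)^2$. The change is at most $2n_o(2R+1)^2\kappa$.
3. Remove the factors $\chi$. The lemma again bounds the change by $c\zeta$.

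By Eq. (S2), the signal of the sample thus obeys Eq. (S4) up to an error $c(\zeta+R^2\kappa)\sin\alpha\sin\beta$.

*Spectral representation.* Let $Y_i=Q\chi[\Lambda_i,P]\chi P$ and

$$z_\chi(m)={\rm Tr}\big(Y_2^\dagger\,U^mY_1U^{-m}\big).$$

This is $z(m)$ with both commutators restricted to the box, so the lemma gives $|z(m)-z_\chi(m)|\le c\zeta$. For each displacement $d$, at most $(2R+1)|d|$ pairs of cells in $B_R$ straddle a step. Hence $\|Y_i\|_{\rm HS}^2\le cR$.

The map $Y\mapsto UYU^{-1}$ is unitary on the Hilbert–Schmidt operators from the filled to the empty subspace. Its spectrum lies in $\{e^{-i\theta}:\theta\in\Theta\}$. By the spectral theorem,

$$z_\chi(m)=\int_\Theta e^{-im\theta}\,d\nu(\theta),$$

where the complex measure $\nu$ has total variation at most $\|Y_1\|_{\rm HS}\|Y_2\|_{\rm HS}\le cR$.

Replacing $z$ by $z_\chi$ turns $\hat C$ into $4\pi\int f\,d\,{\rm Im}\,\nu$, and turns $C$ into $4\pi\int d\,{\rm Im}\,\nu$. These differ by at most $cR\varepsilon$. Adding the replacement errors gives Eq. (10), which proves Result 4.

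*The hypothesis on the state.* The condition on $\rho$ does not restrict the filling of edge states. Suppose the filled and empty spectra of $U$ are disjoint. Let $U'$ be the propagator of the sample, and let $\rho=g(U')$ with $0\le g\le1$. Assume only that $g=1$ near the filled spectrum and $g=0$ near the empty one. Choose continuous functions $g_-\le g\le g_+$ with $g_\pm(U)=P$. As the region where the Hamiltonians agree grows, $U'\to U$ strongly, so $\chi g_\pm(U')\chi\to\chi P\chi$. Since $\chi\rho\chi$ lies between these two matrices, it has the same limit.

## Interacting systems

Write $H=\sum_xh_x$, where the local terms are translates of $h_0$ and conserve particle number. Let $X_i=\sum_xx_i\hat n_x$, $J_i(x)=i[h_x,X_i]$ and $\tau_s(A)=e^{iHs}Ae^{-iHs}$. The gap assumption means that, in the Hilbert space generated from the ground state by local operators, the excitation energy is at least $\Delta$ on the complement of that state. The decay assumption means that connected correlations of local operators fall exponentially with their distance, with a prefactor proportional to their norms and polynomial in the sizes of their supports.

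*Cancellation of the nonlinear terms.* For $\alpha=\pi/2$, define

$$\mathcal D_iA=\frac\ell2\sum_jp_j\big(e^{iq_jX_i}Ae^{-iq_jX_i}-e^{-iq_jX_i}Ae^{iq_jX_i}\big),$$

so that $\|\mathcal D_iA\|\le\ell\|A\|$. Equation (S1), applied to the energy per cell, reads

$$\ell^2W_\ell(s)=\langle\mathcal D_1\tau_s\mathcal D_2h_0\rangle-\langle\mathcal D_2\tau_s\mathcal D_1h_0\rangle .$$

An operator $A$ supported in $B_R$ is a sum of eigenoperators of $[X_i,\cdot]$, with eigenvalues of modulus at most $d_R=n_oR(2R+1)^2$. If $d_R\le\ell$, Eqs. (S5) and (S6) give $\mathcal D_iA=i[X_i,A]$ exactly. In particular, $\mathcal D_jh_0=-J_j(0)$ for large $\ell$.

The Lieb–Robinson bound for finite-range interactions [20] gives a decomposition $\tau_s(J_j(0))=\sum_RA_R$, with $A_R$ supported in $B_R$ and $\|A_R\|\le ce^{v'|s|-R}$. Replacing the outer $\mathcal D_i$ by $i[X_i,\cdot]$ therefore costs at most

$$\sum_{R:\,d_R>\ell}(\ell+2d_R)\|A_R\|\le c\,e^{v's-c'\ell^{1/3}}.\tag{S9}$$

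Up to this error, $\ell^2W_\ell=\mathcal G_{12}-\mathcal G_{21}$, where $\mathcal G_{ij}(s)=-\langle i[X_i,\tau_sJ_j(0)]\rangle$.

*Spectral representation.* Consider the connected correlation function

$$S(u)=\sum_x\langle\tau_u(J_2(0))\,J_1(x)\rangle_c .$$

The decomposition above and the decay of correlations make this sum converge absolutely, locally uniformly in $u$. It is thus the limit of the correlation functions per cell of the total currents in large boxes.

The $2\times2$ matrix of those functions is the Fourier transform of a positive matrix-valued measure supported in $[\Delta,\infty)$. By Lévy's continuity theorem and polarization, the limit has the same form. Hence

$$S(u)=\int_{[\Delta,\infty)}e^{-i\omega u}\,\omega^2d\nu(\omega),\qquad C_{\rm MB}=4\pi\int d\,{\rm Im}\,\nu ,$$

where $\omega^2d\nu$ has finite total variation. The second equation is the Kubo formula that defines $C_{\rm MB}$.

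Duhamel's formula and the stationarity of the ground state give

$$\frac{d\mathcal G_{ij}}{ds}=\sum_x\langle i[J_i(x),\tau_sJ_j(0)]\rangle .$$

This equals $2\,{\rm Im}\,S(s)$ for $ij=12$ and $-2\,{\rm Im}\,S(-s)$ for $ij=21$. Also $\mathcal G_{12}(0)=\mathcal G_{21}(0)$, because $X_1$ and $X_2$ commute. Integrating,

$$\mathcal G_{12}(s)-\mathcal G_{21}(s)=4\int\omega\sin\omega s\;d\,{\rm Im}\,\nu(\omega).\tag{S10}$$

*The window.* Let $M=\lfloor\Delta t/e\rfloor$, and let $Z$ be a sum of $M$ independent variables, each uniform on $[-t/M,t/M]$. Put $w(s)={\rm Prob}(|Z|>s)$. Then

$$\int_0^tw(s)\,\omega\sin\omega s\,ds=\mathbb E[1-\cos\omega Z]=1-\Big(\frac{\sin(\omega t/M)}{\omega t/M}\Big)^M .$$

For $\omega\ge\Delta$, the last term has modulus at most $(M/\Delta t)^M\le e^{-M}$. Combining this with Eqs. (S9) and (S10) gives Eq. (11), which proves Result 5.

## Discussion of the idealizations

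The kicks are instantaneous, and the steps are sharp on the scale of one cell. A finite kick duration or a blurred step gives corrections that our bounds do not include. The uniform version needs no sharp step, and its kicks can be reduced modulo $2\pi$ to $\ell$ distinct values. As in any tight-binding treatment, transitions to orbitals outside the model are neglected.

We placed all orbitals of a cell at one point. If they are displaced, as in a honeycomb lattice, a uniform force couples to their true positions. Equations (S5) and (S6) hold for real $d$, so the uniform version still converges to Eq. (3), with Bloch matrices defined by the true positions. This changes $\Omega_{ab}(k)$ but leaves $\theta_{ab}$ and $C$ unchanged.

Result 3 concerns the worst-case systematic error of linear read-outs of the total depletion. It does not restrict position-resolved detection or fits that use further knowledge of the Hamiltonian. We do not claim that the rates in Results 4 and 5 are optimal.
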